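\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\edim}{\operatorname{edim}}

\title[Complete intersections with decreasing Hilbert function]{One-dimensional complete intersections with decreasing Hilbert function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We disprove the conjecture that the Hilbert function of a one-dimensional local complete intersection is non-decreasing. We construct counterexamples that are domains of embedding dimension four, the smallest possible. Their Hilbert functions can have arbitrarily many valleys, and can decrease at a proportion of the levels before stabilization that is arbitrarily close to one. Over every field we also construct complete intersection numerical semigroup rings of embedding dimension six with decreasing Hilbert function. This settles Rossi's problem for complete intersection semigroups and a question of Arslan, Mete and \c{S}ahin on gluing.
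\end{abstract}

\maketitle

\section{Introduction}

Let $(R,\m,k)$ be a one-dimensional Cohen--Macaulay local ring. Put
\[
H_R(j)=\dim_k\m^j/\m^{j+1},\qquad \Delta_R(j)=H_R(j)-H_R(j-1).
\]
We say that $H_R$ \emph{decreases at level $j$} if $\Delta_R(j)<0$, and that $R$ has \emph{decreasing Hilbert function} if this happens for some $j$. A long-standing conjecture asserts that this never happens when $R$ is a complete intersection; see the introduction of \cite{Pu}.

\subsection*{Previous results}
Elias \cite{El} proved that $H_R$ is non-decreasing when $R$ is equicharacteristic of embedding dimension at most three. Cohen--Macaulay rings with decreasing Hilbert function were found by Herzog and Waldi \cite{HW}, by Orecchia \cite{Or} in every embedding dimension at least five, and by Gupta and Roberts \cite{GR} in embedding dimension four.

Rossi \cite[Problem 4.9]{Ro} asked whether $H_R$ is non-decreasing when $R$ is Gorenstein. Oneto, Strazzanti and Tamone \cite{OST} gave counterexamples of large embedding dimension. The following problems remained.
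\begin{itemize}
\item The complete intersection case. Even for numerical semigroup rings, it is listed as open in the 2026 version of the problem list of Moscariello and Sammartano \cite[Section 7]{MS}.
\item The Gorenstein case in embedding dimension four; see \cite{Sa}.
\item The existence of any numerical semigroup ring with decreasing Hilbert function and embedding dimension less than ten; see \cite{DDM}.
\item The question of Arslan, Mete and \c{S}ahin \cite{AMS} whether gluing two numerical semigroups with non-decreasing Hilbert functions always gives a non-decreasing Hilbert function. They proved this for a class of ``nice'' gluings.
\end{itemize}

\subsection*{New results}
We answer all four.

\begin{thm}\label{thm:four}
Let $k$ be a field of characteristic zero.
\begin{enumerate}
\item The ring
\[
R=\frac{k[[x,g,y,z]]}{\bigl((g-x^2)^{28}-x^{85},\ \ y^{88}+x^{88}-x^{84}g^2,\ \ z^{89}+x^{89}-x^{61}g^{14}\bigr)}
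\]
is a one-dimensional complete intersection domain of embedding dimension four, and $\Delta_R(560)=\Delta_R(561)=-1$.
\item For every integer $D\ge1$ and every $\varepsilon>0$ there is a one-dimensional complete intersection domain $R=k[[x_1,\dots,x_4]]/(f_1,f_2,f_3)$ of embedding dimension four with the following properties.
\begin{enumerate}
\item For each $d=1,\dots,D$ there is a run of $D$ consecutive levels on which $\Delta_R=-\binom{d+1}{2}$. Between any two of these runs there is a level with $\Delta_R>0$.
\item If $j_0$ is the last level with $\Delta_R(j_0)\neq0$, then $H_R$ decreases at more than $(1-\varepsilon)j_0$ of the levels $1,\dots,j_0$.
\end{enumerate}
\end{enumerate}
Over an arbitrary infinite field, {\rm(2)} holds with the word ``domain'' omitted.
\end{thm}

A numerical semigroup is \emph{free} if it is obtained from $\N$ by repeatedly gluing with $\N$; this operation is recalled in Lemma~\ref{lem:root}. The ring $k[[\Gamma]]$ of a free semigroup $\Gamma$ is a complete intersection.

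\begin{thm}\label{thm:six}
Let $k$ be any field. For all integers $d,D\ge1$ there is a free numerical semigroup $\Gamma$ with six minimal generators such that $\Delta_{k[[\Gamma]]}=-d$ on $D$ consecutive levels. For example,
\[
\Gamma=\langle 7557600,\ 7557801,\ 7560400,\ 17004600,\ 18894000,\ 20743200\rangle
\]
is free, and $\Delta_{k[[\Gamma]]}(j)=-1$ for $2660\le j\le2668$.
\end{thm}

\begin{cor}\label{cor}
\leavevmode
\begin{enumerate}
\item Let $k$ be infinite. There is a one-dimensional complete intersection local $k$-algebra of embedding dimension $e$ with decreasing Hilbert function if and only if $e\ge4$. In characteristic zero it can be chosen to be a domain.
\item For every $e\ge6$ there is a free numerical semigroup with $e$ minimal generators whose ring has decreasing Hilbert function.
\item Gluing a complete intersection numerical semigroup with $\N$ can turn a non-decreasing Hilbert function into a decreasing one.
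\end{enumerate}
\end{cor}

We do not decide whether a numerical semigroup with four or five generators can have decreasing Hilbert function.

\subsection*{Method}
We start from the idea used by Garc\'{\i}a-S\'anchez and Leamer \cite[Section 2]{GL} on the Huneke--Wiegand conjecture. A gluing splits along an Ap\'ery set into disjoint copies of one factor, so computations with ideals of the gluing reduce to computations with relative ideals of that factor. The last section of \cite{GL} suggests extending this to rings that are not monomial.

We apply this splitting to the powers of the maximal ideal after two gluings. On long intervals, $\Delta_R$ turns out to be the second difference of the colengths of the powers of a fractional ideal $(1,u,v)$ over the blow-up of the factor (Proposition~\ref{prop:transfer}). The elements $u,v$ can be chosen freely without losing the complete intersection property. We choose them so that, in a range of $m$, the $\binom{m+2}{2}$ monomials $u^av^b$ with $a+b\le m$ are independent and everything else contributes linearly in $m$. The colength is then strictly concave in that range. No step of the proofs relies on a computer.

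\section{Hilbert functions of double gluings}

\begin{lem}\label{lem:root}
Let $(A,\mathfrak a)$ be a one-dimensional complete Noetherian local $k$-algebra with residue field $k$. Let $p\ge2$ and $f\in\mathfrak a^2$. Put $A_1=A[Y]/(Y^p-f)$, and let $y$ be the class of $Y$.
\begin{enumerate}
\item The ring $A_1=\bigoplus_{i=0}^{p-1}Ay^i$ is complete local of dimension one, with maximal ideal $(\mathfrak a,y)$, and $\edim A_1=\edim A+1$. If $A$ is a complete intersection, so is $A_1$.
\item Suppose that $A$ is a domain whose fraction field has a valuation $\nu$ with value group $\Z$, and that $\gcd(\nu(f),p)=1$. Then $A_1$ is a domain, and its fraction field has a valuation with value group $\Z$ that restricts to $p\nu$.
\item Suppose that $A=k[[S]]\subseteq k[[t]]$ for a numerical semigroup $S$, and that $f=t^a$ with $\gcd(a,p)=1$. Then $A_1\cong k[[p\cdot S+a\N]]$, where $p\cdot S=\{ps:s\in S\}$.
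\end{enumerate}
\end{lem}

The semigroup $p\cdot S+a\N$ in (3) is called a \emph{gluing of $S$ with $\N$}.

\begin{proof}
(1) The ring $A_1$ is finite and free over $A$, and $A_1/\mathfrak aA_1=k[Y]/(Y^p)$. So it is complete local of dimension one, with the stated maximal ideal. A minimal presentation of $A$ as a quotient of a power series ring gives a presentation of $A_1$ with one more variable and one more equation. The new equation has order at least two. The remaining claims follow.

(2) Let $K$ be the fraction field of $A$, let $\eta$ be a root of $Y^p-f$, and extend $\nu$ to $K(\eta)$. Since $\nu(\eta)=\nu(f)/p$, the ramification index is at least $p$. Hence the degree and the ramification index both equal $p$. Thus $A_1\otimes_AK\cong K(\eta)$, and the free $A$-module $A_1$ embeds in this field. Multiply the extended valuation by $p$.

(3) Since $a\in S$ and $\gcd(a,p)=1$, the semigroup $p\cdot S+a\N$ is the disjoint union of the sets $p\cdot S+ia$ for $0\le i<p$. So $t^s\mapsto t^{ps}$, $y\mapsto t^a$ defines an isomorphism.
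\end{proof}

\subsection*{Setup}
Let $P=k[[x]]$. Let $B\subseteq C$ be commutative $P$-algebras, both free of the same finite rank $N$. Assume that $B$ is local with maximal ideal $\n$ and residue field $k$, and that $\n\subseteq xC$. Let
\[
B'=B[\n/x]\subseteq C
\]
be the blow-up of $B$. We always have $\n^i\subseteq x^iB'$. Suppose that $r,c\ge0$ are integers with
\begin{equation}\label{eq:rc}
\n^r=x^rB',\qquad x^cC\subseteq B.
\end{equation}
Since $\n B'=xB'$, it follows that $\n^i=x^iB'$ for all $i\ge r$.

Take any $u,v\in C$, and for $m\ge0$ put
\[
J_m=\sum_{\substack{a,b\ge0\\ a+b\le m}}B'u^av^b,\qquad \gamma_m=\dim_kC/J_m.
\]
Let $p\ge c+2$ and $q=p+1$. Then $x^pu$ and $x^qv$ lie in $x^2B\subseteq\n^2$. Define
\begin{equation}\label{eq:R}
R=B[Y,Z]/(Y^p-x^pu,\ Z^q-x^qv).
\end{equation}
By Lemma~\ref{lem:root}, $R$ is a one-dimensional complete local ring with maximal ideal $\m=(\n,y,z)$, and $\edim R=\edim B+2$. It is a complete intersection if $B$ is.

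\begin{prop}\label{prop:transfer}
For every $n\ge2$,
\begin{equation}\label{eq:transfer}
\Delta_R(j)=\gamma_n-2\gamma_{n-1}+\gamma_{n-2}
\qquad\text{whenever}\quad nq+r-1\le j\le(n+1)p-c-1.
\end{equation}
Moreover, if $\gamma_m=0$, then $\Delta_R(j)=0$ for all $j\ge(m+2)q+r$.
\end{prop}

The intervals in \eqref{eq:transfer} are pairwise disjoint and move to the right as $n$ grows. When non-empty, the $n$th interval contains $p-n-r-c+1$ levels.

\begin{proof}
Set $\n^i=B$ for $i\le0$. For $h\in\Z$, define an ideal of $B$ and its colength by
\[
F_h=\sum_{a,b\ge0}\n^{\,h-pa-qb}\,x^{pa+qb}u^av^b,\qquad L(h)=\dim_kB/F_h.
\]
In particular $L(h)=0$ for $h\le0$.

\emph{Step 1: splitting $\m^j$.} We have $\m^j=\sum_{\lambda,\mu\ge0}\n^{\,j-\lambda-\mu}y^\lambda z^\mu$. Write $\lambda=pa+i$ and $\mu=qb+l$, with $0\le i<p$ and $0\le l<q$. Then $y^\lambda z^\mu=x^{pa+qb}u^av^b\,y^iz^l$. The elements $y^iz^l$ form a $B$-basis of $R$, so
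\[
\m^j=\bigoplus_{i=0}^{p-1}\ \bigoplus_{l=0}^{q-1}F_{j-i-l}\,y^iz^l.
\]
Put $\ell_j=\dim_kR/\m^j$. Taking colengths gives
\[
\sum_{j\ge0}\ell_jX^j=\frac{(1-X^p)(1-X^q)}{(1-X)^2}\sum_{h\ge0}L(h)X^h.
\]
Since $\Delta_R(j)=\ell_{j+1}-2\ell_j+\ell_{j-1}$, we obtain
\begin{equation}\label{eq:four}
\Delta_R(j)=L(h)-L(h-p)-L(h-q)+L(h-p-q),\qquad\text{where } h=j+1.
\end{equation}

\emph{Step 2: computing $F_h$.} For $m\ge0$ let
\[
W_m=\{h\in\Z: mq+r\le h\le(m+1)p-c\}.
\]
Let $h\in W_m$, and consider the $(a,b)$ summand of $F_h$. If $a+b\le m$, then $h-pa-qb\ge r$, so the summand equals $x^hB'u^av^b$. If $a+b\ge m+1$, then $pa+qb\ge h+c$, so the summand lies in $x^{h+c}C\subseteq x^hB\subseteq x^hJ_m$. Hence $F_h=x^hJ_m$, and
\begin{equation}\label{eq:L}
L(h)=hN+\gamma_m-\dim_kC/B.
\end{equation}

\emph{Step 3.} The condition on $j$ in \eqref{eq:transfer} says that $h=j+1$ lies in $W_n$. As $p\le q$, it follows that $h-p,\,h-q\in W_{n-1}$ and $h-p-q\in W_{n-2}$. Substitute \eqref{eq:L} into \eqref{eq:four}. The linear and constant terms cancel, which leaves \eqref{eq:transfer}.

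Finally suppose that $J_m=C$. We always have $F_h\subseteq x^hC$ for $h\ge0$. For $h\ge mq+r$, the summands with $a+b\le m$ already give $x^hC$. So $L$ is an affine function of $h$ in that range, and \eqref{eq:four} proves the last claim.
\end{proof}

From now on we write $\tau_m=\binom{m+2}{2}$. Note that
\[
\tau_m-\tau_{m-1}=m+1,\qquad \tau_m-2\tau_{m-1}+\tau_{m-2}=1.
\]

\section{Embedding dimension four: proof of Theorem~\ref{thm:four}}

Until \S\ref{ss:infinite}, the field $k$ has characteristic zero.

\subsection{The rings}
Let $N\ge2$ be even. In $k[[t]]$ put $x=t^N$ and $w=t^{N+1}$, so that $w^N=x^{N+1}$. Take
\[
C=P[w]=\bigoplus_{i=0}^{N-1}Pw^i,\qquad
B=P[x^2w]=\bigoplus_{i=0}^{N-1}P(x^2w)^i.
\]
Then $B\cong k[[x,\xi]]/(\xi^N-x^{3N+1})$ is a plane curve singularity, where $\xi=x^2w$. Its maximal ideal is $\n=(x,\xi)\subseteq xC$, and
\[
B'=P[xw]=\bigoplus_{i=0}^{N-1}P(xw)^i.
\]
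For $0\le i<N$ we have
\[
x^{N-1}(xw)^i=x^{N-1-i}\xi^i\in\n^{N-1},\qquad x^{2N-2}w^i=x^{2(N-1-i)}\xi^i\in B.
\]
So \eqref{eq:rc} holds with $r=N-1$ and $c=2N-2$.

For positive integers $\alpha,\beta$, put
\[
u=(1+w)^\alpha-1,\qquad v=(1+w)^\beta-1.
\]
Choose $p\ge2N$ with $p\equiv1\pmod{N+1}$, and define $R$ by \eqref{eq:R}. It is a complete intersection of embedding dimension four.

The ring $R$ is a domain. Indeed, $u$ and $v$ have $t$-adic order $N+1$. The order $pN+N+1$ of $x^pu$ is prime to $p$, so Lemma~\ref{lem:root}(2) applies to the adjunction of $y$. In the resulting valuation, $x^qv$ has value $p(qN+N+1)$. This is prime to $q$, because $q=p+1\equiv2\pmod{N+1}$ and $N+1$ is odd. So the lemma also applies to the adjunction of $z$.

\subsection{The colengths}
For $1\le s\le N$ and $m\ge0$, let
\[
E_{s,m}=\{\,i+\alpha a+\beta b\ :\ 0\le i<s,\ \ a,b\ge0,\ \ a+b\le m\,\}\subseteq\N.
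\]

\begin{lem}\label{lem:gamma}
We have $\displaystyle\gamma_m=\sum_{s=1}^N\max\{0,\ N-|E_{s,m}|\}$.
\end{lem}

\begin{proof}
Since $x^NC\subseteq B'\subseteq J_m$, we may compute in $C/x^NC=k[x,w]/(x^N,w^N)$. The image of $B'$ is spanned by the monomials $x^{s-1}w^i$ with $0\le i<s\le N$. So the image of $J_m$ is $\bigoplus_{s=1}^Nx^{s-1}U_{s,m}$, where
\[
U_{s,m}=\operatorname{span}_k\{w^iu^av^b:0\le i<s,\ a+b\le m\}\subseteq k[w]/(w^N).
\]
This span does not change if we replace $w,u,v$ by $1+w,1+u,1+v$. Thus $U_{s,m}$ is spanned by the elements $(1+w)^e$ with $e\in E_{s,m}$.

Let $e_1,\dots,e_M$ be distinct non-negative integers, with $M\le N$. The coefficients of $1,w,\dots,w^{M-1}$ in the polynomials $(1+w)^{e_l}$ form the square matrix $\bigl(\binom{e_l}{i}\bigr)$. By Vandermonde's formula its determinant is
\[
\prod_{l<l'}(e_{l'}-e_l)\Big/\prod_{i=0}^{M-1}i!\ \neq\ 0.
\]
Hence $\dim_kU_{s,m}=\min\{N,|E_{s,m}|\}$.
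\end{proof}

\subsection{Proof of part (1)}
Take $N=28$, $\alpha=2$, $\beta=14$, $p=88$ and $q=89$. Then $r=27$ and $c=54$.

The numbers $i+2a+14b$ with $0\le i\le1$, $0\le a\le6$ and $b\ge0$ are distinct. So for $m=4,5,6$ we have $|E_{1,m}|=\tau_m$, and $|E_{s,m}|\ge2\tau_4=30$ for $s\ge2$. Lemma~\ref{lem:gamma} gives
\[
\gamma_4=28-15=13,\qquad\gamma_5=28-21=7,\qquad\gamma_6=28-28=0.
\]
By Proposition~\ref{prop:transfer} with $n=6$, we get $\Delta_R(j)=0-14+13=-1$ for
\[
560=6\cdot89+26\ \le\ j\ \le\ 7\cdot88-55=561.
\]
The change of variable $g=x^2+\xi=x^2(1+w)$ gives the presentation in the theorem. \qed

\subsection{Proof of part (2)}\label{ss:part2}
Enlarging $D$ only strengthens (a), so we may assume that $(D+1)^{-1/2}<\varepsilon$.

Take $\alpha=N$ and $\beta=N^2$. If $m<N$, then $|E_{s,m}|=s\tau_m$, by the uniqueness of expansions in base $N$. If $m\ge N$, then both $|E_{s,m}|$ and $s\tau_m$ are at least $N$. So for all $m$,
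\begin{equation}\label{eq:gamma}
\gamma_m=\sum_{s=1}^N\max\{0,\ N-s\tau_m\}.
\end{equation}
For $1\le d\le D$, let $I_d=\{m\ge0: N/(d+1)<\tau_m\le N/d\}$. The sets $I_D,I_{D-1},\dots,I_1$ are consecutive intervals of integers, in increasing order. By \eqref{eq:gamma},
\begin{equation}\label{eq:piece}
\gamma_m=dN-\binom{d+1}{2}\tau_m\qquad(m\in I_d).
\end{equation}
Call $n$ \emph{$d$-good} if $n-2$, $n-1$ and $n$ lie in $I_d$. For such $n$,
\begin{equation}\label{eq:good}
\gamma_n-2\gamma_{n-1}+\gamma_{n-2}=-\binom{d+1}{2}.
\end{equation}
Let $G$ be the number of $n$ that are $d$-good for some $1\le d\le D$. Let $m_0$ be the least $m$ with $\tau_m\ge N$; then $\gamma_{m_0}=0$.

The number of $m\ge0$ with $\tau_m\le X$ is $\sqrt{2X}+O(1)$. So, with $D$ fixed and $N\to\infty$, both $|I_d|$ and $\min I_d$ tend to infinity for each $d$, and
\[
G=\sqrt{2N}\,\bigl(1-(D+1)^{-1/2}\bigr)+O(1),\qquad m_0=\sqrt{2N}+O(1).
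\]
Fix an even $N$ so large that
\[
|I_d|\ge3\ \ (1\le d\le D),\qquad \min I_D\ge D,\qquad G>(1-\varepsilon)(m_0+2).
\]
Now let $p\to\infty$ through integers congruent to $1$ modulo $N+1$. The numbers $\gamma_m$, $r$ and $c$ do not depend on $p$. For each fixed $n$, the interval in \eqref{eq:transfer} contains $p-O(1)$ levels.

\emph{Property (a).} For each $d$ there is a $d$-good $n$. By \eqref{eq:transfer} and \eqref{eq:good}, it gives the required run once $p$ is large. Now let $2\le d\le D$ and $m=\max I_d$. Then $m-1,m\in I_d$ and $m+1,m+2\in I_{d-1}$. By \eqref{eq:piece},
\begin{align*}
(\gamma_{m+2}-\gamma_{m+1})-(\gamma_m-\gamma_{m-1})
&=-\binom d2(m+3)+\binom{d+1}{2}(m+1)\\
&=d(m+2-d)>0.
\end{align*}
The left side is the sum of $\gamma_n-2\gamma_{n-1}+\gamma_{n-2}$ over $n=m+1$ and $n=m+2$. So one of these two second differences is positive. Both indices lie strictly between the $d$-good and the $(d-1)$-good indices. By \eqref{eq:transfer}, there is a level with $\Delta_R>0$ between the two runs.

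\emph{Property (b).} By \eqref{eq:transfer} and \eqref{eq:good}, $H_R$ decreases at no fewer than $Gp-O(1)$ levels. By the last claim of Proposition~\ref{prop:transfer}, $j_0\le(m_0+2)p+O(1)$. Since $G>(1-\varepsilon)(m_0+2)$, property (b) holds for large $p$. \qed

\subsection{Arbitrary infinite fields}\label{ss:infinite}
Let $k$ be infinite, and choose $N$ points $(w_l,u_l,v_l)\in k^3$ with distinct $w_l$. Let $C$ be the product ring $P^N$, and regard $w=(w_l)$, $u=(u_l)$ and $v=(v_l)$ as elements of $k^N\subseteq C$. Then $1,w,\dots,w^{N-1}$ is a $P$-basis of $C$. Put
\[
B=P[x^2w]\cong k[[x,\xi]]\Big/\Bigl(\prod_{l=1}^N(\xi-w_lx^2)\Bigr).
\]
As before, $B'=P[xw]$, and \eqref{eq:rc} holds with $r=N-1$ and $c=2N-2$. Also as before, $\gamma_m=\sum_{s=1}^N(N-\dim_kU_{s,m})$, where $U_{s,m}\subseteq k^N$ is the span of the $w^iu^av^b$ with $i<s$ and $a+b\le m$.

The space $U_{s,m}$ is the image of an $s\tau_m$-dimensional space of polynomials under evaluation at the $N$ points. For general points such an evaluation map has maximal rank. To see this, add points one at a time, each outside the zero set of a non-zero element of the current kernel; maximal rank is an open condition. Only the finitely many pairs $(s,m)$ with $s\le N$ and $m\le N$ need to be considered, since $U_{s,N}=k^N$ implies $U_{s,m}=k^N$ for $m\ge N$. So \eqref{eq:gamma} holds for a suitable choice of points. The rest of \S\ref{ss:part2} applies unchanged. \qed

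\section{Numerical semigroups: proof of Theorem~\ref{thm:six}}

In this section $k$ is any field, and $[a,b]$ denotes an interval of integers.

\subsection{The first four generators}
Fix $d\ge1$, and let
\[
S=\langle188,\ \ 188d+235,\ \ 188d+282,\ \ 188d+328\rangle.
\]
This semigroup is obtained from $\N$ by three gluings:
\begin{align*}
S_1&=2\cdot\N+(2d+3)\N,\\
S_2&=2\cdot S_1+(4d+5)\N=\langle4,\ 4d+5,\ 4d+6\rangle,\\
S&=47\cdot S_2+(188d+328)\N.
\end{align*}
The hypotheses of Lemma~\ref{lem:root}(3) hold at each step. Indeed, $2d+3$ and $4d+5=(2d+3)+2(d+1)$ are odd, and $188d+328=4(47d+82)$ is congruent to $-1$ modulo $47$. Each of these three numbers is a sum of at least two non-zero elements of the preceding semigroup. So $S$ is free with four minimal generators.

Take $B=k[[S]]$, $C=k[[t]]$, $N=188$ and $x=t^{188}$. Then $B'=k[[S']]$, where
\[
S'=\langle188,\ \ 188d+47,\ \ 188d+94,\ \ 188d+140\rangle.
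\]
Let $w_1,w_2,w_3$ be the monomials corresponding to the last three generators of $S'$, so that $\n=(x,xw_1,xw_2,xw_3)$. They satisfy
\[
w_1^2=x^dw_2,\qquad w_2^2=x^{2d+1},\qquad w_3^{47}=x^{47d+35}.
\]
So $B'$ is spanned over $P$ by monomials in $w_1,w_2,w_3$ of degree at most $1+1+46=48$. Hence $\n^{48}=x^{48}B'$.

By the disjoint decompositions in the proof of Lemma~\ref{lem:root}(3), the elements
\[
i_1(188d+235)+i_2(188d+282)+i_3(188d+328),\qquad i_1,i_2\in[0,1],\quad i_3\in[0,46],
\]
of $S$ represent all residues modulo $188$. The largest of them is $188(48d+83)+1$. So $S$ contains every integer greater than $188(48d+82)+1$. Thus \eqref{eq:rc} holds with
\[
r=48,\qquad c=48d+83.
\]

\subsection{The colengths}
Take $u=t$ and $v=t^{14}$. Then $\gamma_m=|\N\setminus(T_m+S')|$, where
\[
T_m=\{a+14b: a,b\ge0,\ a+b\le m\}=\bigcup_{b=0}^m\,[14b,\ 13b+m].
\]

\begin{lem}\label{lem:count}
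For $m=11,12,13$ we have $\gamma_m=d(188-\tau_m)+42-3m$.
\end{lem}

\begin{proof}
Since $m\le13$, the set $T_m$ has exactly $\tau_m$ elements and lies in $[0,182]$. Put $M=188d$. The elements of $S'$ below $M+47$ are $0,188,\dots,188d$. We count the integers missing from $T_m+S'$ in three ranges.

\emph{The range $[0,M-1]$.} Here $T_m+S'$ consists of $d$ disjoint translates of $T_m$. So $d(188-\tau_m)$ integers are missing.

\emph{The range $[M,M+46]$.} Here $T_m+S'$ is the translate by $M$ of
\[
T_m\cap[0,46]=[0,m]\cup[14,13+m]\cup[28,26+m]\cup[42,46].
\]
So $(13-m)+(14-m)+(15-m)=42-3m$ integers are missing.

\emph{The integers from $M+47$ on.} We show that none is missing. Since $m\ge11$, both $T_{10}$ and $1+T_{10}$ lie in $T_m$. The semigroup $S'$ contains $M$, $M+47$, $M+2\cdot47$ and $M+3\cdot47-1$, and it is closed under adding $4\cdot47$. Therefore
\begin{equation}\label{eq:cover}
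M+47i+T_{10}\subseteq T_m+S'\qquad\text{for all }i\ge0.
\end{equation}
The set $T_{10}$ contains
\[
[0,10],\quad[14,23],\quad[28,36],\quad[42,49],\quad[56,62],\quad[70,75],\quad[84,88].
\]
The elements of $[0,46]$ outside these intervals form $[11,13]\cup[24,27]\cup[37,41]$. Adding $47$ gives $[58,60]\cup[71,74]\cup[84,88]$, which lies in $T_{10}$. So every $h\in[0,46]$ satisfies $h\in T_{10}$ or $h+47\in T_{10}$. For $i\ge1$, apply \eqref{eq:cover} with $i$ in the first case and with $i-1$ in the second. In both cases $M+47i+h\in T_m+S'$.
\end{proof}

It follows that
\[
\gamma_{13}-2\gamma_{12}+\gamma_{11}=-d.
\]

\subsection{The last two generators}
Choose $p\ge c+2$ such that $q=p+1$ is prime to $14$. Then $188p+1$ is prime to $p$, and $p(188q+14)$ is prime to $q$. By two applications of Lemma~\ref{lem:root}(3), the ring \eqref{eq:R} is $R\cong k[[\Gamma]]$, where
\[
\Gamma=q\cdot\bigl(p\cdot S+(188p+1)\N\bigr)+p(188q+14)\N.
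\]
This is a free numerical semigroup with six minimal generators. Proposition~\ref{prop:transfer} with $n=13$ gives
\[
\Delta_R(j)=-d\qquad\text{for}\quad 13p+60\le j\le14p-48d-84.
\]
For large $p$ this interval contains at least $D$ levels.

For the explicit example take $d=1$, $p=200$ and $q=201$. Then $S=\langle188,423,470,516\rangle$, $c=131$ and $(\gamma_{11},\gamma_{12},\gamma_{13})=(119,103,86)$. The generators of $\Gamma$ are $40200$ times those of $S$, together with
\[
201\cdot37601=7557801\qquad\text{and}\qquad200\cdot37802=7560400.
\]
The interval of levels is $[2660,2668]$. \qed

\section{Proof of Corollary~\ref{cor}}

To raise the embedding dimension we use a ring-theoretic form of the nice extensions discussed in \cite{AMS}. Take $p=2$ in Lemma~\ref{lem:root}. Since $f\in\mathfrak a^2$, the $j$th power of the maximal ideal of $A_1$ is $\mathfrak a^j\oplus\mathfrak a^{j-1}y$. Hence
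\[
\Delta_{A_1}(j)=\Delta_A(j)+\Delta_A(j-1).
\]
So if $H_A$ decreases at $D$ consecutive levels, then $H_{A_1}$ decreases at $D-1$ consecutive levels. The embedding dimension grows by one, and the complete intersection property is preserved.

Suppose that $A$ is a domain with a valuation as in Lemma~\ref{lem:root}(2). Some non-zero $a\in A$ has odd value. Take $f=b^2a$ with $0\ne b\in\mathfrak a$. Then $A_1$ is again a domain with such a valuation. If $A$ is the ring of a free semigroup, choose $a$ and $b$ to be monomials. Then $A_1$ is again the ring of a free semigroup.

Iterate this step, starting from Theorem~\ref{thm:four}(2) or Theorem~\ref{thm:six} with $D\ge e$. This proves (2) and the existence claims in (1). Non-existence for $e\le3$ is the theorem of Elias \cite{El} quoted in the introduction.

For (3), consider the chain of five gluings that leads from $\N$ to the semigroup $\Gamma$ of Theorem~\ref{thm:six}. Every member of the chain is a complete intersection. The first has constant Hilbert function, and the last has decreasing Hilbert function. The earliest member with decreasing Hilbert function is therefore a gluing of $\N$ with a complete intersection semigroup whose Hilbert function is non-decreasing. \qed

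\end{document}
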